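# A Square-Root Law for the Approximability of Multiobjective Submodular Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

Maximizing the minimum of $k$ monotone submodular functions over sets of size at most $B$ is a basic model of robust and max-min fair selection. Its approximability is understood at two extremes. No approximation is possible in general when $B<k$, and ratios close to $1-\frac1e$ are possible when $B$ is much larger than $k\log k$. It has been unclear where between these extremes a constant ratio becomes possible, and how the problem behaves near that point.

We answer both questions: the best polynomial-time approximation ratio is $\Theta(\sqrt{1-k/B})$. We give a deterministic greedy algorithm with ratio $\Omega(\sqrt{(B-k+1)/B})$ for every $B\ge k$, and we prove matching hardness even for additive objectives. The hardness holds for every fixed value of $k/B<1$ unless $\mathrm P=\mathrm{NP}$. Under the Exponential Time Hypothesis it holds for all $B\ge k+k^{1-2\gamma}$, where $\gamma>0$ is an absolute constant. In particular, unless $\mathrm P=\mathrm{NP}$, a constant ratio is achievable exactly when $B\ge(1+\Omega(1))k$.

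## 1 Introduction

Submodular functions describe diminishing returns in tasks such as sensor placement, experimental design and influence maximization. For one monotone submodular function and a budget of $B$ elements, the approximability is settled. Greedy selection achieves the ratio $1-\frac1e$ [14], and no polynomial-time algorithm does better unless $\mathrm P=\mathrm{NP}$ [7].

Robustness and fairness lead to several objectives, with one function $f_c$ for each scenario or demographic group $c$ [12, 17]. Multiobjective submodular maximization asks for one set of at most $B$ elements that maximizes the least of these $k$ functions. Its difficulty depends on how $B$ compares with $k$.

Earlier work treats two regimes. Krause et al. [12] showed that with more objectives than budget, it is NP-hard even to decide whether the optimum is positive. Udwani [18] obtained a ratio tending to $1-\frac1e$ for $k=o(B/\log^3B)$. Spaeh and Miyauchi [15] obtained $1-\frac1e-\epsilon$ with a scalable algorithm for $B\ge108\,\epsilon^{-3}k\log k$. These results do not cover a budget proportional to the number of objectives. To our knowledge, the best guarantee stated for $B=2k$ is of order $1/k$.

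We determine the approximability in this range up to a constant factor. It is governed by the quantity

$$\rho=\rho(k,B)=\sqrt{\frac{B-k+1}{B}}.$$

Our contributions are as follows:

1. We give a deterministic $\frac{\rho}{200}$-approximation for every $B\ge k$ (Theorem 4.5). It uses $O(nkB\log(2B))$ function evaluations on a universe of size $n$ and needs no continuous relaxation. A budget of $1.01k$ therefore suffices for a constant ratio.

2. We show that the ratio $12\rho$ cannot be achieved in polynomial time, even for additive objectives (Theorem 5.1). For fixed $k/B<1$ this assumes only $\mathrm P\ne\mathrm{NP}$. Under the Exponential Time Hypothesis (ETH), it extends to all $B\ge k+k^{1-2\gamma}$.

3. We show that one element per objective is not enough. For $B=k+o(k)$ there is no constant-factor approximation unless $\mathrm P=\mathrm{NP}$. For $B=k$, the best ratio is $k^{-\Theta(1)}$ under ETH.

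## 2 Related Work

Krause et al. [12] introduced the problem and gave an algorithm that exceeds the budget by a logarithmic factor. Further bi-criteria results appear in [1, 4]. Our solutions always respect the budget.

Among algorithms that respect the budget, that of Chekuri et al. [3] achieves $1-\frac1e-\epsilon$ for constant $k$, even under a matroid constraint. For growing $k$, the algorithms of [15, 17, 18] first select elements of large marginal gain and then use concentration and a union bound over the objectives. This pre-processing may use a number of elements per objective that grows with $k$, so it does not give a constant ratio for $B=O(k)$.

With additive objectives, the problem is the egalitarian allocation of indivisible public goods, which is NP-hard already for two agents [9]. In this case a standard argument gives the ratio $1-k/B$: solve the linear relaxation with budget $B-k$ and round up the at most $k$ fractional coordinates of a vertex. As $k/B\to1$, our guarantee improves on this quadratically.

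We build on several known ideas.

- Conditioning on a greedy prefix to make marginal gains small comes from [15, 18]. We pay for the prefix only when an objective fails, in the manner of rounding with alterations [16] and its use for submodular covering [2].
- We turn sampling from an unknown optimum into a greedy rule as in Young's oblivious rounding [19].
- Counting the elements saved against the trivial solution is familiar from set cover [6].
- One of our charging arguments adapts the analysis of the locally greedy algorithm [8].
- Our reduction uses the collision value of a projection game [5] and the second-moment calculation behind the leftover hash lemma [10].

## 3 Problem Definition

Let $V$ be a universe of $n$ elements. For $f\colon2^V\to\mathbb R_{\ge0}$ we write $f(T\mid S)=f(S\cup T)-f(S)$, and we write $f(v\mid S)$ when $T=\{v\}$. The function is *monotone* if all these marginal gains are nonnegative. It is *submodular* if $f(v\mid S)\ge f(v\mid T)$ whenever $S\subseteq T$ and $v\notin T$. It is *additive* if $f(S)=\sum_{v\in S}f(\{v\})$.

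**Problem 3.1 (Multiobjective Submodular Maximization).** The input is a set $C$ of $k$ colors, a value oracle for a monotone submodular function $f_c\colon2^V\to\mathbb R_{\ge0}$ for each $c\in C$, and an integer budget $B$. The task is to maximize $\min_{c\in C}f_c(S)$ over all $S\subseteq V$ with $|S|\le B$.

We assume $1\le k\le B\le n$ throughout. We use two standard facts about a nonnegative monotone submodular function $f$. It is subadditive, and for all sets $S$ and $O$,

$$\sum_{o\in O}f(o\mid S)\ge f(O)-f(S).\tag{1}$$

**Further Notation.** We denote the optimal value by $\mathrm{OPT}$ and write $S+v$ for $S\cup\{v\}$. From ETH we need only the consequence that satisfiability of 3-CNF formulas of size $N$ cannot be decided in time $2^{O(\sqrt N)}$ [11].

## 4 Our Algorithm

We first assume that $\mathrm{OPT}\ge1$, and we remove this assumption in Section 4.2. Fix a set $O$ with $|O|=B$ and $f_c(O)\ge1$ for all $c$. Our target value is

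$$\alpha=\rho/100\le1/100.$$

A set $S$ *satisfies* a color $c$ if $f_c(S)\ge\alpha$. An element $v$ is *large* for $c$ if $\{v\}$ satisfies $c$, and $V_c$ is the set of all such elements. A color is *easy* if $V_c\ne\emptyset$ and *hard* otherwise.

> **Algorithm 1: Satisfying All Colors**
>
> 1. Let $P\gets\emptyset$. Let $E$ be the set of easy colors and $H$ the set of hard colors.
> 2. While some $v$ is large for at least two colors in $E$, add $v$ to $P$ and delete from $E$ every color for which $v$ is large.
> 3. Let $R$ be the output of Algorithm 2, or $R=\emptyset$ if $H=\emptyset$.
> 4. Let $Q^{\mathrm{plain}}$ contain one element of $V_c$ for each $c\in E$ with $R\cap V_c=\emptyset$.
> 5. Let $Q^{\rightarrow}$ and $Q^{\leftarrow}$ be the outputs of Algorithm 3 for an arbitrary order of $E$ and for its reverse.
> 6. Return the smallest of the sets $P\cup R\cup Q$ with $Q\in\{Q^{\mathrm{plain}},Q^{\rightarrow},Q^{\leftarrow}\}$.

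From now on, $P$ and $E$ denote their values after Line 2. The sets $V_c$ for $c\in E$ are then nonempty and pairwise disjoint, and we call them *parts*. Reserving one unit of budget for each part leaves the *spare budget*

$$A=B-|P|-|E|.$$

The first element taken from a part is paid for by its reservation. What a set $S$ uses of the spare budget is therefore its *excess*

$$\operatorname{ex}(S)=|S|-|\{c\in E:S\cap V_c\ne\emptyset\}|\ge0.$$

We explain the square root before giving the two subroutines. To serve the hard colors, we would like to sample about $\alpha B$ elements of $O$. Paying for all of them from the spare budget would limit $\alpha$ to about $1-k/B$. However, a sampled element is free if it is the first in its part, and collisions between the parts' representatives cost only about $\alpha^2B$.

The remaining danger is that $O$ serves some number $m$ of easy colors with small elements alone, and spends the $m$ freed units on the hard colors. Imitating this costs us about $\alpha m$. If $m=O(\alpha B)$, this is again $O(\alpha^2B)$. If $m$ is larger, we show that greedy selection also frees $\Omega(m)$ units, which pays for the entire sample. In both cases, a spare budget of order $\alpha^2B$ suffices.

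Algorithm 2 imitates the sampling without knowing $O$. For each hard color it computes a backup set $G_c$, which it selects only if that color fails.

> **Algorithm 2: Greedy for the Hard Colors**
>
> 1. For each $c\in H$, run the standard greedy algorithm on $f_c$ until its set $G_c$ first satisfies $c$. Abort if $B$ steps do not suffice. Write $|G_c|=j_c+1$, let $G_c^-$ consist of the first $j_c$ elements, and define $h_c(S)=f_c(S\mid G_c^-)$.
> 2. Let $T=\lceil9\alpha B\rceil$. For $0\le i\le T$, define
> $$\Phi_i(S)=\operatorname{ex}(S)+\sum_{c\in H:\ h_c(S)<\alpha}(j_c+1)\exp\left(\frac{j_c}{\alpha}\Big(\alpha-h_c(S)-\frac{T-i}{3B}\Big)\right).$$
> 3. Let $R_0=\emptyset$. For $i=1,\dots,T$, let $R_i=R_{i-1}+v$, where $v\in V$ minimizes $\Phi_i(R_{i-1}+v)$. The element $v$ may already belong to $R_{i-1}$.
> 4. Return the union $R$ of $R_T$ and all sets $G_c$ with $h_c(R_T)<\alpha$.

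Algorithm 3 tries to free reservations. From each part it selects the element that helps the easy colors most, and it skips every color that is already satisfied.

> **Algorithm 3: Greedy Scan for the Easy Colors**
>
> **Input:** a linear order $\prec$ on $E$.
>
> 1. Define $\bar f_c(S)=\min\{f_c(S),2\alpha\}$ and $g=\sum_{c\in E}\bar f_c$. Let $Q\gets\emptyset$.
> 2. While some $v\in V$ has $g(v\mid Q)\ge\frac1{20}$, add $v$ to $Q$.
> 3. For each $c\in E$ in the order $\prec$: if $Q$ satisfies $c$, *skip* $c$. Otherwise add to $Q$ an element $v\in V_c$ that maximizes $g(v\mid Q)$.
> 4. Return $Q$.

### 4.1 Analysis Outline

We state the guarantee of Algorithm 1 and derive it from three lemmas. The proofs of the last two are in Appendix A.1.

**Theorem 4.1.** *If $\mathrm{OPT}\ge1$, then Algorithm 1 returns a set $S$ with $|S|\le B$ and $f_c(S)\ge\rho/100$ for all $c\in C$.*

We first describe how $O$ uses its budget. Let

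$$D=\{c\in E:O\cap V_c=\emptyset\},\qquad m=|D|.$$

For each $c\in E\setminus D$, fix a representative $o_c\in O\cap V_c$. The representatives are distinct because the parts are disjoint. Let $O'$ be the set of elements of $O$ that are not representatives.

**Lemma 4.2.** *If $H\ne\emptyset$, then*

$$A\ge|H|,\qquad A\ge10^4\alpha^2B,\qquad|O'|\le2A+m,\qquad T\le10\alpha B.$$

*Proof.* Each element of $P$ removed at least two colors, so $k\ge2|P|+|E|+|H|$. Hence

$$A\ge B-k+|P|+|H|.$$

This gives $A\ge|H|$, $A\ge|P|$ and $A\ge B-k+1=10^4\alpha^2B$. Next,

$$|O'|=B-|E|+m=A+|P|+m\le2A+m.$$

Finally, subadditivity for a hard color $c$ gives $1\le f_c(O)<\alpha B$. Thus $T\le9\alpha B+1\le10\alpha B$. ∎

The next lemma bounds the cost of the hard colors.

**Lemma 4.3.** *If $H\ne\emptyset$, then Algorithm 2 does not abort. Its output $R$ satisfies every hard color, and*

$$\operatorname{ex}(R)\le\frac A2+10\alpha m,\qquad|R|\le\frac A2+20\alpha B.$$

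The first bound fits into the spare budget unless $m$ is large. In that case the scan frees enough reservations.

**Lemma 4.4.** *If $H\ne\emptyset$ and $m>A/(20\alpha)$, then*

$$\min\{|Q^{\rightarrow}|,|Q^{\leftarrow}|\}\le|E|-20\alpha B.$$

*Proof of Theorem 4.1.* The set $P$ satisfies the deleted colors, $R$ satisfies $H$, and each choice of $R\cup Q$ satisfies $E$. It remains to find one candidate of size at most $B$.

The first candidate has size

$$|P\cup R\cup Q^{\mathrm{plain}}|\le|P|+|E|+\operatorname{ex}(R).$$

If $H=\emptyset$, this is at most $k\le B$. If $H\ne\emptyset$ and $m\le A/(20\alpha)$, then Lemma 4.3 gives $\operatorname{ex}(R)\le A$, so the size is again at most $B$.

In the remaining case, Lemmas 4.3 and 4.4 show that one of the other two candidates has size at most

$$|P|+\Big(\frac A2+20\alpha B\Big)+\big(|E|-20\alpha B\big)\le B.\qquad∎$$

Theorem 4.1 also handles individual targets $t_c>0$, by applying it to the functions $f_c/t_c$. The algorithm then finds a feasible set with $f_c(S)\ge\rho t_c/100$ for all $c$, or its failure certifies that no feasible set meets all targets.

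### 4.2 Removing the Assumption on OPT

**Theorem 4.5.** *For all $B\ge k$, a deterministic polynomial-time algorithm finds a set $S$ with $|S|\le B$ and*

$$\min_{c\in C}f_c(S)\ge\frac1{200}\sqrt{\frac{B-k+1}{B}}\cdot\mathrm{OPT}.$$

*It uses $O(nkB\log(2B))$ function evaluations.*

*Proof.* Let $L=\min_c\max_vf_c(\{v\})$. Taking a best singleton for each color is feasible, so $\mathrm{OPT}\ge L$. Subadditivity gives $\mathrm{OPT}\le BL$. We may therefore assume $L>0$.

For each $\theta=2^iL$ with $0\le i\le\log_2B$, run Algorithm 1 on the functions $f_c/\theta$. Discard the runs that abort or exceed the budget, and return the best remaining set. One guess has $\mathrm{OPT}/2<\theta\le\mathrm{OPT}$, and Theorem 4.1 applies to it.

We count the evaluations for an arbitrary guess. Finding the large elements takes $nk$ evaluations, and the backup sets take $O(nB)$ each. Line 3 of Algorithm 2 has $O(B)$ iterations. Since $0\le g\le2\alpha B$, both loops of Algorithm 3 also have $O(B)$ iterations. Each of these iterations takes $O(nk)$ evaluations. ∎

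**Comparison with prior work.** Up to logarithmic factors, we use as many evaluations as Spaeh and Miyauchi [15]. Their ratio is better when $B$ is a sufficiently large multiple of $k\log k$. Theorem 4.5 needs no condition beyond $B\ge k$, and we show next that its dependence on $k/B$ is optimal.

## 5 Hardness of Approximation

Fix an integer function $B(k)\ge k$ that is computable in time polynomial in $k$. We consider instances with $k$ explicitly given additive objectives and budget $B(k)$. We assume that $\rho=\rho(k,B(k))\le\frac1{12}$ for all large $k$. For larger $\rho$, Theorem 4.5 is already within a constant factor of the trivial upper bound $1$.

**Theorem 5.1.** *There is an absolute constant $\gamma>0$ such that the following statements hold for every such function $B(k)$.*

*(a) Let $\eta\in(0,1)$ be fixed. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm achieves the ratio $\max\{12\rho,\eta\}$ for all large $k$.*

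*(b) Under ETH, no polynomial-time algorithm achieves the ratio $\max\{12\rho,k^{-\gamma}\}$ for all large $k$.*

Part (a) matches Theorem 4.5 whenever $k/B$ is bounded away from $1$, and it excludes every constant ratio for $B=k+o(k)$. Part (b) matches Theorem 4.5 whenever $B-k\ge k^{1-2\gamma}$.

We reduce from *projection games*. Such a game consists of a bipartite multigraph $(U,W,\mathcal E)$ without isolated vertices, alphabets $\Sigma$ and $\Gamma$, and a possibly partial map $\pi_e\colon\Sigma\to\Gamma$ for each edge $e$. A labeling assigns $\sigma_u\in\Sigma$ to each $u\in U$ and $\beta_w\in\Gamma$ to each $w\in W$. It satisfies $e=(u,w)$ if $\pi_e(\sigma_u)=\beta_w$. The *value* of the game is the largest fraction of edges satisfied by a labeling.

We use the following weaker form of the two-query PCP theorem of Moshkovitz and Raz.

**Theorem 5.2 (Moshkovitz and Raz [13]).** *Given a 3-CNF formula of size $N$ and any $\epsilon\in(0,\frac12)$, possibly depending on $N$, one can construct a projection game in time $\mathrm{poly}(N)\cdot2^{\mathrm{poly}(1/\epsilon)}$. The game has $\mathrm{poly}(N/\epsilon)$ edges and alphabets of size at most $2^{\mathrm{poly}(1/\epsilon)}$. Its value is $1$ if the formula is satisfiable and at most $\epsilon$ otherwise.*

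The next lemma contains the reduction. In this section and in Appendix A.2, $\alpha$ denotes the ratio that we rule out.

**Lemma 5.3.** *There is an integer constant $\kappa\ge1$ with the following property. Suppose we are given a 3-CNF formula of size $N\ge2$, integers $k\le B$, and $\alpha\in[12\rho(k,B),1]$ with $k\ge(N/\alpha)^\kappa$. Then in time $\mathrm{poly}(k)\cdot2^{(2/\alpha)^\kappa}$ we can construct an instance with $k$ additive objectives and budget $B$. It has $\mathrm{OPT}\ge1$ if the formula is satisfiable and $\mathrm{OPT}<\alpha$ otherwise.*

The proof is in Appendix A.2. The instance realizes the borderline case of our algorithm. A perfect labeling of the game serves $m=\Theta(\alpha k)$ easy colors with small contributions, and the optimum spends the $m$ freed units on one further color. If the game has small value, these contributions are spread so thinly that they satisfy almost no color. Reaching $\alpha$ on the further color then takes $\Omega(\alpha m)=\Omega(\alpha^2k)$ additional elements, which exceeds $B-k+1$.

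*Proof of Theorem 5.1.* On the instances of Lemma 5.3, an $\alpha$-approximation decides satisfiability. Let the formula size $N$ be large, and use the budget $B=B(k)$.

For (a), take $k=\lceil(N/\eta)^\kappa\rceil$ and $\alpha=\max\{12\rho,\eta\}$. The lemma applies and the construction takes polynomial time.

For (b), take $\gamma=1/(4\kappa^2)$, $k=N^{2\kappa}$ and $\alpha=\max\{12\rho,k^{-\gamma}\}$. Then $\alpha^{-\kappa}\le\sqrt N$, so $(N/\alpha)^\kappa\le k$ and the construction takes time $2^{O(\sqrt N)}$. A polynomial-time $\alpha$-approximation would thus decide satisfiability in time $2^{O(\sqrt N)}$, contradicting ETH. ∎

## 6 Conclusion

The approximability of multiobjective submodular maximization decays like $\sqrt{1-k/B}$ as the number of objectives approaches the budget. Deterministic greedy selection attains this order, and additive objectives already force it.

Two gaps remain. We have not determined the leading constant, and the constants $\frac1{200}$ and $12$ were chosen to keep the proofs short. Moreover, in the window $0\le B-k<k^{1-2\gamma}$ we show only that the best ratio lies between $\Omega(k^{-1/2})$ and $O(k^{-\gamma})$ under ETH. In particular, the exact exponent at $B=k$ is open.

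## A Omitted Details and Proofs

### A.1 Missing Proofs from Section 4.1

**Proof of Lemma 4.3.**

*The backup sets.* Fix $c\in H$ and a greedy prefix $G$ of length $j\ge1$ with $f_c(G)<\alpha$. By submodularity and the greedy rule, every marginal gain $f_c(v\mid G)$ is at most each of the $j$ gains made so far. Thus $f_c(v\mid G)\le\alpha/j$. Inequality (1) gives $1-\alpha\le B\alpha/j$, so $j<B$. Hence the algorithm does not abort.

Since $c$ is hard, $j_c\ge1$, and the above applies to $G=G_c^-$. The function $h_c$ is monotone and submodular with $h_c(\emptyset)=0$. For all $S$ and $v$,

$$h_c(S)\le f_c(S),\qquad h_c(O)\ge1-\alpha,\qquad h_c(v\mid S)\le\alpha/j_c.\tag{2}$$

By the first inequality, $R_T$ satisfies $c$ if $h_c(R_T)\ge\alpha$. Otherwise $R$ contains $G_c$. So $R$ satisfies every hard color.

*One iteration.* Fix $1\le i\le T$, write $S=R_{i-1}$, and let $o$ be uniformly random in $O$. Consider $c\in H$ with $h_c(S)<\alpha$, and let $x=j_ch_c(o\mid S)/\alpha$. By (1) and (2),

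$$x\in[0,1],\qquad\mathbb E[x]\ge\frac{j_c(1-2\alpha)}{\alpha B}.$$

Since $e^{-x}\le1-x/2$ on $[0,1]$,

$$\mathbb E[e^{-x}]\le1-\frac{j_c(1-2\alpha)}{2\alpha B}\le\exp\Big(-\frac{j_c}{3\alpha B}\Big).$$

The term of $c$ in $\Phi_i(S+o)$ is at most its term in $\Phi_{i-1}(S)$ multiplied by $e^{-x}\exp(\frac{j_c}{3\alpha B})$. It therefore does not increase in expectation. Colors with $h_c(S)\ge\alpha$ contribute to neither potential.

Adding $o$ increases the excess by at most one. An increase requires that $o\in O'$, or that $o$ represents a part that $S$ already meets. At most $|O'|+i-1$ elements of $O$ are of these kinds. The greedy choice is at least as good as the random one, so

$$\Phi_i(R_i)\le\Phi_{i-1}(R_{i-1})+\frac{|O'|+i-1}{B}.$$

*All iterations.* Since $T/(3B)\ge3\alpha$ and $j_c\ge1$,

$$\Phi_0(\emptyset)\le\sum_{c\in H}(j_c+1)e^{-2j_c}\le2e^{-2}|H|\le0.28|H|.$$

We sum over $i$ and use Lemma 4.2 and $\alpha\le1/100$ to obtain

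$$\begin{aligned}\Phi_T(R_T)&\le0.28|H|+\frac TB|O'|+\frac{T^2}{2B}\\&\le0.28A+10\alpha(2A+m)+50\alpha^2B\\&\le0.485A+10\alpha m.\end{aligned}$$

A color with $h_c(R_T)<\alpha$ contributes at least $j_c+1=|G_c|$ to $\Phi_T(R_T)$. Therefore

$$\operatorname{ex}(R)\le\Phi_T(R_T),\qquad|R|\le T+\Phi_T(R_T).$$

Both claims follow, using $T\le10\alpha B$ and $m\le B$ for the second. ∎

It is enough to evaluate the potentials within an additive error of $1/(200T)$. This adds at most $0.01\le0.01A$ to the bound on $\Phi_T(R_T)$, which leaves the lemma unchanged.

**Proof of Lemma 4.4.** The hypothesis and Lemma 4.2 give

$$m>500\alpha B,\qquad m>5A,\qquad|O'|\le1.4m.\tag{3}$$

*Choosing the order.* For an order $\prec$ and a color $c\in D$, define

$$O_c^\prec=O'\cup\{o_d:d\in E\setminus D,\ d\prec c\}.$$

The two sets obtained from an order and its reverse have union $O$. By subadditivity, one of them has $f_c$-value at least $\frac12$. Hence, for one of the two orders, the set

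$$D^*=\{c\in D:f_c(O_c^\prec)\ge\tfrac12\}$$

has size at least $m/2$. We analyze Algorithm 3 for this order.

Let $Q_0$ be the set $Q$ after Line 2. Since $0\le g\le2\alpha B$, we have $|Q_0|\le40\alpha B$. The functions $\bar f_c$ and $g$ are monotone and submodular. So $g(v\mid Q)<\frac1{20}$ for all $v$ and all $Q\supseteq Q_0$. Let $Q_c$ be the set $Q$ at the start of the turn of $c$, and let $Z$ be the set of skipped colors.

*Colors that are not skipped.* Let $c\in D^*\setminus Z$. Then $f_c(Q_c)<\alpha$. Since $c\in D$, we also have $f_c(\{o\})<\alpha$ for every $o\in O$. Thus $f_c(Q_c+o)<2\alpha$, and the truncation does not affect these marginal gains. By (1),

$$\sum_{o\in O_c^\prec}\bar f_c(o\mid Q_c)\ge\frac12-\alpha\ge0.49.\tag{4}$$

*Charging.* We sum (4) over $c\in D^*\setminus Z$ and collect the terms of each element.

- An element $o\in O'$ contributes at most $g(o\mid Q_0)<\frac1{20}$.
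- A representative $o_d$ occurs only for colors $c\succ d$, for which $Q_c\supseteq Q_d$. It thus contributes at most $g(o_d\mid Q_d)$. If $d\in Z$, we bound this by $\frac1{20}$.
- If $d\notin Z$, then $o_d$ was a candidate in the turn of $d$. So $g(o_d\mid Q_d)$ is at most the increase of $g$ in that turn. These increases sum to at most $2\alpha B$.

It follows that

$$0.49\Big(\frac m2-|Z|\Big)\le\frac{|O'|+|Z|}{20}+2\alpha B.$$

With (3), this gives $0.54|Z|\ge(0.245-0.07-0.004)m$. Hence $|Z|\ge0.3m\ge150\alpha B$, and

$$|Q|\le|Q_0|+|E|-|Z|\le|E|-110\alpha B.\qquad∎$$

### A.2 Missing Proof from Section 5

**Proof of Lemma 5.3.** From $12\rho\le\alpha\le1$ we get $B-k+1\le B/144$. Hence $k\ge\frac{143}{144}B$, and

$$\alpha^2k\ge143(B-k+1).\tag{5}$$

Apply Theorem 5.2 with $\epsilon=\alpha^3/64$. Let $q$ be the power of two in $[4/\alpha,8/\alpha)$.

*Hash functions.* We need a family $\mathcal H$ of $\mathrm{poly}(1/\epsilon)$ functions from $\Gamma$ to $[q]=\{1,\dots,q\}$, counted with multiplicity, such that

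$$\Pr_{h\in\mathcal H}[h(\beta)=h(\beta')]\le\frac1q+\epsilon\qquad\text{for all }\beta\ne\beta'.\tag{6}$$

The following construction is standard. Let $\ell=1+\lceil\log_2|\Gamma|\rceil$, and let $\mathbb F$ be the smallest field of characteristic two with at least $\max\{q,\ell/\epsilon\}$ elements. Encode the labels $\beta\in\Gamma$ as distinct polynomials $p_\beta$ of degree less than $\ell$ with coefficients in $\{0,1\}$. Fix a surjective $\mathbb F_2$-linear map $\psi\colon\mathbb F\to\mathbb F_2^{\log_2q}$ and identify its range with $[q]$. For $x,y\in\mathbb F$, define

$$h_{x,y}(\beta)=\psi(y\,p_\beta(x)).$$

Two distinct polynomials agree at a random $x$ with probability at most $\epsilon$. When they differ, a random $y$ gives a collision with probability $1/q$. This proves (6).

*Parameters.* Choose positive integers $a$ and $b$ such that

$$s:=a|\mathcal E|\in\Big[\frac k4,\frac k2\Big],\qquad m:=b|\mathcal E||\mathcal H|\in\Big[\frac{\alpha k}{64},\frac{\alpha k}{32}\Big].$$

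They exist if $|\mathcal E||\mathcal H|\le\alpha k/64$. This follows from $k\ge(N/\alpha)^\kappa$ for a large enough constant $\kappa$. Note that $mq\le k/4$ and $m/s\le\alpha/8$.

*The instance.* Create $a\deg(u)$ *copies* of each $u\in U$, which makes $s$ copies in total. Create $b\deg(w)$ *blocks* of type $(w,h)$ for each $w\in W$ and $h\in\mathcal H$, which makes $m$ blocks in total. We define additive objectives through the values of single elements. All values not mentioned are zero.

1. **Copy colors.** For each copy $i$ and each $\sigma\in\Sigma$ there is a *label element* $(i,\sigma)$. Each copy has a color, for which each of its label elements has value $1$.

2. **Check colors.** For each block and each $z\in[q]$ there is a color, called a *check*, with a private element of value $1$. In addition, if the block has type $(w,h)$ and $i$ is a copy of $u$, then the value of $(i,\sigma)$ for this check is
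$$\frac{|\{e\in\mathcal E:\ e\text{ joins }u\text{ and }w,\ \pi_e(\sigma)\text{ is defined},\ h(\pi_e(\sigma))=z\}|}{a\deg(u)\deg(w)}.$$

3. **Filler colors.** There are $r=k-1-s-mq\ge0$ further colors, each with a private element of value $1$.

4. **The last color.** There is a set $X$ of $B-k+1+m$ new elements, each of value $1/|X|$ for this color.

There are exactly $k$ colors. Since $B\le2k$, the construction meets the stated time bound if $\kappa$ is large enough.

The total value of one label element of a copy of $u$, summed over all checks, is at most

$$\sum_{e=(u,w)}\frac{b\deg(w)\,|\mathcal H|}{a\deg(u)\deg(w)}=\frac{b|\mathcal H|}{a}=\frac ms\le\frac\alpha8.\tag{7}$$

*Completeness.* Suppose that the labeling $(\sigma_u),(\beta_w)$ satisfies all edges. Select $(i,\sigma_u)$ for every copy $i$ of every $u$. In each block of type $(w,h)$, these elements give value $1$ to the check $z=h(\beta_w)$. Select also the private elements of all other checks, those of the filler colors, and all of $X$. Every color now has value at least $1$, and the number of selected elements is

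$$s+m(q-1)+r+(B-k+1+m)=B.$$

*Soundness.* Suppose that the game has value at most $\epsilon$. Let $S$ be any set that gives every color value at least $\alpha$. We show that $|S|>B$.

The set $S$ contains a label element of every copy. Let $S_0\subseteq S$ consist of exactly one per copy, and let $S_1$ be the set of the other label elements in $S$. Call a check *heavy* if it receives value at least $\alpha/2$ from $S_0$. We first show that at most $\alpha m/2$ checks are heavy.

For $w\in W$, pick a uniformly random edge $e=(u,w)$ at $w$ and a uniformly random copy of $u$. Let $\sigma$ be the label of this copy in $S_0$. Define

$$\mu_w(\beta)=\Pr[\pi_e(\sigma)=\beta],\qquad t_w=\sum_{\beta\in\Gamma}\mu_w(\beta)\le1.$$

In a block of type $(w,h)$, the set $S_0$ gives the check $z$ the value

$$\nu_{w,h}(z)=\sum_{\beta:\,h(\beta)=z}\mu_w(\beta).$$

Consider the following random labeling of the game. Each $u$ takes the label of a uniformly random copy. Independently, each $w$ takes the label $\beta$ with probability $\mu_w(\beta)$, and an arbitrary label with the remaining probability. The expected fraction of satisfied edges is at least $\mathbb E_w\sum_\beta\mu_w(\beta)^2$, where $w$ is drawn proportionally to its degree. Hence

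$$\mathbb E_w\sum_\beta\mu_w(\beta)^2\le\epsilon.\tag{8}$$

For fixed $w$, Inequality (6) gives

$$\mathbb E_h\sum_{z\in[q]}\Big(\nu_{w,h}(z)-\frac{t_w}q\Big)^2=\mathbb E_h\sum_{z\in[q]}\nu_{w,h}(z)^2-\frac{t_w^2}q\le\sum_\beta\mu_w(\beta)^2+\epsilon.$$

In a uniformly random block, $w$ is distributed as in (8), and $h$ is uniform and independent of $w$. So the squared deviations $(\nu_{w,h}(z)-t_w/q)^2$ sum to at most $2\epsilon m$ over all checks. Since $t_w/q\le\alpha/4$, each heavy check contributes at least $\alpha^2/16$. The number of heavy checks is therefore at most

$$\frac{32\epsilon m}{\alpha^2}=\frac{\alpha m}2.$$

Now consider a check that is not heavy and whose private element is not in $S$. It must receive value at least $\alpha/2$ from $S_1$. By (7), there are at most $|S_1|$ such checks. So $S$ contains the private elements of at least $mq-\alpha m/2-|S_1|$ checks. It also contains all $r$ filler elements and at least $\alpha|X|>\alpha m$ elements of $X$. Altogether,

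$$\begin{aligned}|S|&>s+|S_1|+\Big(mq-\frac{\alpha m}2-|S_1|\Big)+r+\alpha m\\&=k-1+\frac{\alpha m}2\ \ge\ k-1+\frac{\alpha^2k}{128}\ \ge\ B,\end{aligned}$$

where the last step uses (5). Thus $\mathrm{OPT}<\alpha$. ∎
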